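\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\Pl}{\mathbf{P}}
\newcommand{\Pscr}{\mathscr{P}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bP}{\overline{P}}
\newcommand{\bV}{\overline{V}}
\newcommand{\tV}{\widetilde{V}}
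\newcommand{\bU}{\overline{U}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\mi}{\mathrm{i}}

\begin{document}

\title[Stochastic Primitive Equations under Fast Rotation]
{A short proof of the averaging principle for the stochastic primitive equations under fast rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lin, Liu and Martinez proved that the law of a strong solution of the stochastic primitive equations, with the rotation filtered out, tends to the unique invariant measure of the limit resonant system when first the rotation rate and then time go to infinity. We give a short, self-contained proof. The averaging step rests on an explicit coupling of the noises and one pathwise energy estimate, and uses no a priori bound on the primitive equations. The long-time step rests on a zero--one law. The proof also covers initial data in $H^1$ and needs no non-degeneracy of the baroclinic noise.
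\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The primitive equations (PE) describe oceanic and atmospheric flows in a thin layer, where hydrostatic balance replaces the vertical momentum equation. On $\Tb^3=\Rb^3/\Zb^3$, with rotation and additive noise, they read
\begin{equation}\label{e:PE}
\begin{split}
&\partial_t v+v\cdot\nabla_h v+w\partial_z v+\alpha Jv+\nabla_h p=\nu\Delta v+\sigma\partial_tW,\\
&\partial_z p=0,\qquad \nabla_h\cdot v+\partial_z w=0,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{split}
\end{equation}
The velocity is $(v,w)\in\Rb^2\times\Rb$, the pressure is $p$, and $\nabla_h=(\partial_x,\partial_y)$. The viscosity $\nu>0$ is fixed, the rotation rate $\alpha$ is large, and the forcing is built from a cylindrical Wiener process $W$.

Strong solutions are global, by Cao and Titi \cite{CT} in the deterministic case and by Guo and Huang \cite{GH} with additive noise. Invariant measures were constructed in \cite{GKVZ}. Without rotation, unique ergodicity under a class of degenerate white noises was recently proved in \cite{LLL}, which also discusses Agresti's result for non-degenerate noise.

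Our subject is a theorem of Lin, Liu and Martinez \cite{LLM} on the limit $\alpha\to\infty$. Split $v=\ol v+\wt v$ into its vertical mean and the remainder, put $\Uc_tv=\ol v+e^{\alpha Jt}\wt v$, and let $P^\alpha_t(v_0,\cdot)$ be the law at time $t$ of the solution starting from $v_0$. The limit resonant system is
\begin{equation}\label{e:limit}
\begin{split}
&\partial_t\bV+\Pc_h(\bV\cdot\nabla_h\bV)=\nu\Delta\bV+\Pc_h\ol\sigma\,\partial_tW_1,\\
&\partial_t\tV+\bV\cdot\nabla_h\tV+\tfrac12(\nabla_h^\perp\cdot\bV)J\tV=\nu\Delta\tV+\wt Q^{1/2}\partial_tW_2.
\end{split}
\end{equation}
Here $\nabla_h^\perp=(-\partial_y,\partial_x)$, $\Pc_h$ is the Leray projection on $\Tb^2$, $W_1$ and $W_2$ are independent cylindrical Wiener processes, and $\wt Q$ is given by \eqref{e:Qtilde}. Writing $\Uc_t^*$ for the pushforward by $\Uc_t$, the result is informally the following.

\medskip
\noindent{\bf Main Theorem.} {\it If the noise acts on sufficiently many $z$-independent modes, then \eqref{e:limit} has exactly one invariant probability measure $\mu$ on $H^1$, and for every $v_0\in H^1$,
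\[
\lim_{t\to\infty}\lim_{\alpha\to\infty}\Uc_t^*P_t^\alpha(v_0,\cdot)=\mu
\]
in the sense of weak convergence of measures on $H^1$.}
\medskip

In \cite{LLM} this is proved, with the same order of limits, for $v_0\in H^2$ and under an additional non-degeneracy condition on $\wt Q$. The deterministic part of \eqref{e:limit} was found in \cite{GILT,LLT}. Stochastic averaging for rotating fluids goes back to Flandoli and Mahalov \cite{FM}; see \cite{HuK} for averaging combined with mixing in other stochastic PDEs.

As in \cite{LLM}, whose proof is the only earlier one we know, there are two steps: convergence to \eqref{e:limit} on bounded time intervals, and mixing of \eqref{e:limit}. We simplify both.

For the first step, \cite{LLM} uses triple logarithmic $H^2$ bounds for the PE, uniform in $\alpha$ and based on \cite{GKVZ}. These are combined with an auxiliary system, time regularity of Fourier coefficients, tightness and Skorokhod's theorem. We need none of this. The rotation is periodic, so at multiples of the period the rotated noise has \emph{exactly} the law of the limiting Wiener process. Inserting Brownian bridges between these times gives a coupling in which the two noises are uniformly close. The rest is pathwise. We evaluate the oscillating terms on the \emph{limit} solution, where the Riemann--Lebesgue lemma applies, and one energy estimate controls the remainder. Removing oscillations by a corrector and borrowing the bounds from the limit system is a classical method for fast singular limits \cite{Sch,BMN,FM}.

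For the second step, \cite{LLM} obtains exponential mixing in $L^2$ from the Harris-type theorem of \cite{BKS}, and transfers it to $H^1$ by smoothing estimates and exponential moments. The Main Theorem contains no rate, and we do not prove one. We show instead that an event which cannot distinguish two paths approaching each other in $H^1$ has probability zero or one. Convergence then follows from the Banach--Saks theorem. The input is the usual feedback on low modes together with Girsanov's theorem \cite{FP,Hai,GMR}, with the energy functional of \cite{LLM}. Only $\bV$ needs feedback, because the equation for $\tV$ is an $L^2$ contraction once $\bV$ is given. The passage from tail triviality to convergence is modelled on Blackwell and Freedman \cite{BF}. The closest results for weak convergence are those of Tong and van Handel \cite{TvH} and of Kulik and Scheutzow \cite{KS}; the latter also use Ces\`aro means along a subsequence of times.

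Section~\ref{s:prelim} fixes the setting and states the precise theorem, and Section~\ref{s:limit} identifies the limit system. The two steps occupy Sections~\ref{s:avg} and~\ref{s:mix} and are combined in Section~\ref{s:final}. The appendices prove the standard estimates that we use.

\section{Mathematical Preliminaries}\label{s:prelim}

The \emph{barotropic} and \emph{baroclinic} parts of $f$ are $\ol f=\bP f=\int_0^1f\,dz$ and $\wt f=f-\ol f$. Let
\[
H=\Big\{f\in L^2(\Tb^3;\Rb^2):\ f\text{ is even in }z,\ \int_{\Tb^3}f=0,\ \nabla_h\cdot\ol f=0\Big\},
\]
with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. On $H^s=W^{s,2}\cap H$ we use the norm $\|f\|_s=\|(-\Delta)^{s/2}f\|$, which increases with $s$. We write $\Pscr(H^1)$ for the Borel probability measures on $H^1$, and $\bP_N$ for the projection onto the Fourier modes $k\in2\pi\Zb^3$ with $k_3=0$ and $|k|\le N$. Since $\|f\|_{3/2}^2\le\|f\|_1\|f\|_2$,
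\begin{equation}\label{e:XT}
X_T:=C([0,T];H^1)\cap L^2(0,T;H^2)\hookrightarrow L^4(0,T;H^{3/2}).
\end{equation}

The pressure is removed by the projection $\Pi f=\Pc_h\ol f+\wt f$. Only $\Pi\sigma$ affects the velocity, so we absorb $\Pi$ into $\sigma$. Thus $W$ is cylindrical on a separable Hilbert space $\Hf$, and $\sigma$ belongs to the Hilbert--Schmidt class $L_2(\Hf,H^2)$. Put $\ol\sigma=\bP\sigma$ and $\wt\sigma=\sigma-\ol\sigma$. As $J\ol v$ is a gradient for $v\in H$, system \eqref{e:PE} becomes
\begin{equation}\label{e:PEabs}
dv+\big(B(v,v)+\alpha J\wt v\big)dt=\nu\Delta v\,dt+\sigma\,dW,
\end{equation}
where
\[
B(f,g)=\Pi\big(f\cdot\nabla_hg+w(f)\partial_zg\big),\qquad w(f)=-\int_0^z\nabla_h\cdot f\,dz'.
\]
For each $\alpha$ and $v_0\in H^1$, equation \eqref{e:PEabs} has a unique adapted solution whose paths lie in $X_T$ for all $T$ \cite{GH,GKVZ}. This defines $P_t^\alpha$. It is the only result that we quote, apart from textbook analysis and probability (see \cite{DZ} for the stochastic calculus).

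The operators $R_\theta f=\ol f+e^{\theta J}\wt f$ form a $2\pi$-periodic group of isometries of every $H^s$. They commute with $\Delta$, and $\Uc_t=R_{\alpha t}$. Define
\begin{equation}\label{e:Qtilde}
\wt Q=\frac1{2\pi}\int_0^{2\pi}R_\theta\wt\sigma\wt\sigma^*R_{-\theta}\,d\theta .
\end{equation}

\begin{theorem}\label{t:main}
Let $\sigma\in L_2(\Hf,H^2)$. There is $N>0$, depending only on $\nu$ and an upper bound for $\|\sigma\|_{L_2(\Hf,H^1)}$, with the following property. If
\begin{equation}\label{e:range}
\bP_NH\subset\mathrm{Range}(\ol\sigma),
\end{equation}
then \eqref{e:limit} has a unique invariant measure $\mu\in\Pscr(H^1)$, and for every $v_0\in H^1$,
\[
\lim_{t\to\infty}\lim_{\alpha\to\infty}\Uc_t^*P_t^\alpha(v_0,\cdot)=\mu\quad\text{weakly in }\Pscr(H^1).
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{LLM} together with the identification of $\mu$. In that paper the constraint $\nabla_h\cdot\ol f=0$ is implicit, and the noise coefficient is also assumed to be self-adjoint and to commute with $\bP$. The long-time average defining $\wt Q$ there equals \eqref{e:Qtilde} by periodicity. The limit system is written there with $W_1=W_2$, which gives the same law because commutation implies $\ol\sigma\wt Q^{1/2}=0$.
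\end{remark}

\subsection*{Convention}
Constants $C$ may depend on $\nu$ and $\sigma$, but never on $\alpha$. Further dependence is shown by a subscript or stated in the text.

\section{The limit resonant system}\label{s:limit}

If $v$ solves \eqref{e:PEabs}, then $u^\alpha(t)=R_{\alpha t}v(t)$ solves
\begin{equation}\label{e:u}
du+B_{\alpha t}(u,u)\,dt=\nu\Delta u\,dt+dM_\alpha,\qquad u(0)=v_0,
\end{equation}
where
\[
B_\theta(f,g)=R_\theta B(R_{-\theta}f,R_{-\theta}g),\qquad M_\alpha(t)=\int_0^tR_{\alpha s}\sigma\,dW(s).
\]
Note that $B_\theta(f,g)$ is a trigonometric polynomial in $\theta$ of degree at most three. Set
\[
\Bc(f,g)=\Pi(\ol f\cdot\nabla_hg)+\tfrac12(\nabla_h^\perp\cdot\ol f)J\wt g,\qquad Q=\ol\sigma\,\ol\sigma^*+\wt Q.
\]

\begin{lemma}\label{l:mean}
For $f\in H^2$, the means of $B_\theta(f,f)$ and $R_\theta\sigma\sigma^*R_{-\theta}$ over $\theta\in[0,2\pi]$ are $\Bc(f,f)$ and $Q$, respectively.
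\end{lemma}

\begin{proof}
Let $a=e^{-\theta J}\wt f$, and let $G$ be the Jacobian matrix of $\ol f$. Since $w(\ol f)=0$ and $\partial_z\ol f=0$,
\begin{align*}
B_\theta(f,f)&=\Pi(\ol f\cdot\nabla_hf)+e^{\theta J}Ge^{-\theta J}\wt f\\
&\quad+\Pc_h\bP\,\nabla_h\cdot(a\otimes a)+e^{\theta J}(I-\bP)B(a,a).
\end{align*}
The last term changes sign under $\theta\mapsto\theta+\pi$, so its mean is zero. The mean of $a\otimes a$ is $\frac12|\wt f|^2I$, whose divergence is a gradient, so the third term has mean zero too. Finally, $G=\frac12(\nabla_h^\perp\cdot\ol f)J+S$ with $S$ symmetric and trace-free. Such a matrix anticommutes with $J$, so $e^{\theta J}Se^{-\theta J}=e^{2\theta J}S$ has mean zero. This proves the first claim. For the second, expand $R_\theta\sigma=\ol\sigma+e^{\theta J}\wt\sigma$; the cross terms have mean zero.
\end{proof}

The process $M=\ol\sigma W_1+\wt Q^{1/2}W_2$ is a $Q$-Wiener process. By Lemma~\ref{l:mean}, $\Eb\|M(1)\|_s^2=\|\sigma\|^2_{L_2(\Hf,H^s)}$ for $0\le s\le2$, so its paths are continuous in $H^2$. System \eqref{e:limit} takes the form
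\begin{equation}\label{e:V}
dV+\Bc(V,V)\,dt=\nu\Delta V\,dt+dM,\qquad V(0)=v_0.
\end{equation}
By Lemma~\ref{l:wp}, it has a unique pathwise solution $V=\Phi(v_0,M)$, which lies in every $X_T$ and depends continuously on $(v_0,M)$. It therefore defines a Feller Markov semigroup $P_t$ on $H^1$.

\section{Convergence to the Limit Resonant System on Bounded Time Intervals}\label{s:avg}

The result of this section does not require \eqref{e:range}.

\begin{theorem}\label{t:avg}
Let $v_0\in H^1$ and $T>0$. As $\alpha\to\infty$, the solution $u^\alpha$ of \eqref{e:u} converges in law in $C([0,T];H^1)$ to the solution $V$ of \eqref{e:V}.
\end{theorem}

\subsection{Proof of Theorem \ref{t:avg}}
We construct a copy of $V$ that is close to $u^\alpha$ in probability.

\subsubsection*{Step 1: Coupling the noises}
Let $h=2\pi/\alpha$. By Lemma~\ref{l:mean}, the increments of $M_\alpha$ over the intervals $[jh,(j+1)h]$ are independent centered Gaussian vectors with covariance $hQ$. Let $M'$ be a $Q$-Wiener process independent of $W$, let $I_h$ denote piecewise linear interpolation at the times $jh$, and put
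\[
M=I_hM_\alpha+(M'-I_hM').
\]
The process $I_hM_\alpha$ has the same law as $I_hM'$, and each of them is independent of the Brownian bridges $M'-I_hM'$. Hence $M$ is a $Q$-Wiener process.

The difference $D=M_\alpha-M$ vanishes at every time $jh$. We apply the Burkholder--Davis--Gundy inequality on each interval, to the increments of $M_\alpha$ and of $M$ separately, and sum over the intervals. This gives
\begin{equation}\label{e:D}
\Eb\sup_{t\le T}\|D(t)\|_2^4\le C(T/h+1)h^2\longrightarrow0 .
\end{equation}
Take $V=\Phi(v_0,M)$. Its law does not depend on $\alpha$. The remaining steps are pathwise, so $M$ need not be adapted to the filtration of $W$.

\subsubsection*{Step 2: The corrector}
By Lemma~\ref{l:mean},
\[
f_\alpha(t):=B_{\alpha t}(V,V)-\Bc(V,V)=\sum_{0<|k|\le3}e^{\mi k\alpha t}c_k(V(t)),
\]
where the $c_k(V)$ are the Fourier coefficients of $\theta\mapsto B_\theta(V,V)$. They belong to $L^2(0,T;H)$ by \eqref{e:B} and \eqref{e:XT}. Let $\Kc f(t)=\int_0^te^{\nu(t-s)\Delta}f(s)\,ds$. Lemma~\ref{l:RL} shows that $\Kc f_\alpha\to0$ in $X_T$ for each fixed path $V\in X_T$. Since the law of $V$ is fixed, $\|\Kc f_\alpha\|_{X_T}\to0$ in probability. Together with \eqref{e:D}, this gives
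\begin{equation}\label{e:eta}
\eta:=D+\Kc(\nu\Delta D-f_\alpha)\longrightarrow0\quad\text{in }X_T\text{, in probability.}
\end{equation}
By construction, $d\eta=(\nu\Delta\eta-f_\alpha)dt+dD$ and $\eta(0)=0$.

\subsubsection*{Step 3: The remainder}
The function $r=u^\alpha-V-\eta\in X_T$ solves
\[
\partial_tr-\nu\Delta r=B_{\alpha t}(V,V)-B_{\alpha t}(V+\eta+r,V+\eta+r),\qquad r(0)=0.
\]
Put $g=\|V\|_{3/2}^2+\|\eta\|_{3/2}^2$. Testing with $-\Delta r$ and using \eqref{e:B}, interpolation and Young's inequality, we find
\begin{align*}
\frac d{dt}\|r\|_1^2+\nu\|r\|_2^2
&\le C\big(\|r\|_{3/2}^4+g\|r\|_{3/2}^2+g\|\eta\|_{3/2}^2\big)\\
&\le\Big(C_1\|r\|_1^2+\frac\nu2\Big)\|r\|_2^2+C_1g^2\|r\|_1^2+C_1g\|\eta\|_{3/2}^2 .
\end{align*}
As long as $C_1\|r\|_1^2\le\nu/2$, Gr\"onwall's inequality yields
\[
\|r(t)\|_1^2\le\delta_\alpha:=C_1\|\eta\|_{L^4(0,T;H^{3/2})}^2\|g\|_{L^2(0,T)}\exp\big(C_1\|g\|_{L^2(0,T)}^2\big).
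\]
On the event $\{C_1\delta_\alpha<\nu/2\}$, this bound persists on all of $[0,T]$ by continuity. By \eqref{e:XT} and \eqref{e:eta}, $\|g\|_{L^2(0,T)}$ is bounded in probability and $\delta_\alpha\to0$ in probability. Thus $u^\alpha-V=r+\eta\to0$ in $C([0,T];H^1)$, in probability, and the theorem follows. \qed

\section{Mixing of the limit resonant system}\label{s:mix}

Let $\Ec(f)=\|f\|^2+\|\ol f\|_1^2$, and fix $b>0$ with $b\ge2\|\sigma\|_{L_2(\Hf,H^1)}^2$. Choose $N$ so that
\begin{equation}\label{e:N}
\nu N^2\ge C_0b/\nu+2\nu,
\end{equation}
where $C_0$ is the constant in \eqref{e:xi} below, which depends only on $\nu$. We assume \eqref{e:range} throughout this section.

\begin{theorem}\label{t:mix}
The semigroup $P_t$ has a unique invariant measure $\mu\in\Pscr(H^1)$. For every $v_0\in H^1$, $P_t(v_0,\cdot)\to\mu$ weakly in $\Pscr(H^1)$ as $t\to\infty$.
\end{theorem}

\subsection{Proof of Theorem \ref{t:mix}}
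Let $\Pl_{v_0}$ be the law of $\Phi(v_0,M)$ on $C([0,\infty);H^1)$, and let $\Pl_{\mu_0}=\int\Pl_{v}\,\mu_0(dv)$ for $\mu_0\in\Pscr(H^1)$. Call a Borel set $A$ of paths \emph{asymptotic} if
\[
X\in A\ \text{ and }\ \lim_{t\to\infty}\|X(t)-X'(t)\|_1=0\quad\Longrightarrow\quad X'\in A .
\]
We first compare the probabilities of such a set for two initial data, and then deduce a zero--one law.

\begin{lemma}\label{l:compare}
For each $\rho>0$ there is $C_\rho$ such that
\[
\Pl_{v_0}(A)\le\tfrac12+C_\rho\,\Pl_{v_1}(A)^{1/2}
\]
for all asymptotic sets $A$ and all $v_0,v_1\in H^1$ with $\Ec(v_0),\Ec(v_1)\le\rho$.
\end{lemma}

\begin{proof}
Let $M=\ol\sigma W_1+\wt Q^{1/2}W_2$ and $V=\Phi(v_0,M)$. By Lemma~\ref{l:wp} there is an adapted solution of
\[
dY+\Bc(Y,Y)\,dt=\nu\Delta Y\,dt+\nu N^2\bP_N(V-Y)\,dt+dM,\qquad Y(0)=v_1.
\]
The difference $U=V-Y$ satisfies
\begin{equation}\label{e:U}
\partial_tU-\nu\Delta U+\nu N^2\bP_NU=-\Bc(Y,U)-\Bc(U,V).
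\end{equation}
By Lemma~\ref{l:moments}(iii), the stopping time
\[
\tau=\inf\Big\{t\ge0:\ \nu\int_0^t\|\bV\|_2^2\,ds>\rho+b(t+2/\nu)\Big\}
\]
satisfies $\Pb(\tau<\infty)\le1/2$.

\smallskip\noindent\emph{Step 1: Decay of the barotropic part.}
Let $\xi=\nabla_h^\perp\cdot\bU$ and $\omega=\nabla_h^\perp\cdot\bV$, so that $\|\xi\|=\|\bU\|_1$. The curl of the barotropic part of \eqref{e:U} is
\[
\partial_t\xi-\nu\Delta\xi+\nu N^2\bP_N\xi=-\bY\cdot\nabla_h\xi-\bU\cdot\nabla_h\omega.
\]
Test with $\xi$. The term with $\bY$ vanishes, and
\[
|\langle\bU\cdot\nabla_h\omega,\xi\rangle|\le\|\bU\|_{L^4}\|\bV\|_2\|\xi\|_{L^4}\le\frac\nu2\|\nabla_h\xi\|^2+\frac{C_0}2\|\bV\|_2^2\|\xi\|^2 .
\]
Since $\|\nabla_h\xi\|^2+N^2\|\bP_N\xi\|^2\ge N^2\|\xi\|^2$, we obtain
\begin{equation}\label{e:xi}
\frac d{dt}\|\xi\|^2\le\big(C_0\|\bV\|_2^2-\nu N^2\big)\|\xi\|^2 .
\end{equation}
By \eqref{e:N} and the definition of $\tau$, it follows that
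\begin{equation}\label{e:decay}
\|\bU(t)\|_1^2\le C_\rho e^{-2\nu t}\qquad\text{for }t\le\tau .
\end{equation}

\smallskip\noindent\emph{Step 2: Decay of the whole difference.}
Test \eqref{e:U} with $U$ and with $-\Delta U$. The feedback term has the good sign, so \eqref{e:Bc} and \eqref{e:Bc2} give
\begin{align}
\frac d{dt}\|U\|^2+\nu\|U\|^2&\le C\|\bU\|_1^2\|V\|_2^2,\label{e:U0}\\
\frac d{dt}\|U\|_1^2+\nu\|U\|_1^2&\le C\|\bU\|_1^2\|V\|_2^2+C\|\bY\|_1^8\|U\|^2.\label{e:U1}
\end{align}
By Lemma~\ref{l:moments}(i) and (ii), almost surely
\[
\int_0^\infty e^{-\nu t}\big(\|V\|_2^2+\|\bV\|_1^8\big)dt<\infty .
\]
Hence on $\{\tau=\infty\}$, \eqref{e:decay} and \eqref{e:U0} show that $e^{\nu t}\|U(t)\|^2$ is bounded. Since $\bY=\bV-\bU$, the right side of \eqref{e:U1} is then integrable on $(0,\infty)$. Therefore
\begin{equation}\label{e:sync}
\|V(t)-Y(t)\|_1\to0\quad\text{almost surely on }\{\tau=\infty\}.
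\end{equation}

\smallskip\noindent\emph{Step 3: Change of measure.}
By \eqref{e:range}, $\ol\sigma$ has a linear right inverse $\ol\sigma^{-1}$ on the finite-dimensional space $\bP_NH$. Put $\beta=\nu N^2\mathbf 1_{\{t\le\tau\}}\ol\sigma^{-1}\bP_NU$. By \eqref{e:decay}, $\int_0^\infty\|\beta\|_\Hf^2\,dt\le K_\rho$ for a deterministic constant $K_\rho$. Thus
\[
Z=\exp\Big(-\int_0^\infty\langle\beta,dW_1\rangle_\Hf-\frac12\int_0^\infty\|\beta\|_\Hf^2\,dt\Big)
\]
satisfies $\Eb Z=1$ and $\Eb Z^{-1}\le e^{K_\rho}$. By Girsanov's theorem, $\wh M=M+\int_0^\cdot\ol\sigma\beta\,ds$ is a $Q$-Wiener process under $Z\,d\Pb$. So $\wh Y=\Phi(v_1,\wh M)$ has law $\Pl_{v_1}$ under this measure. On $\{\tau=\infty\}$ we have $\wh Y=Y$, by pathwise uniqueness. As $A$ is asymptotic, \eqref{e:sync} and the Cauchy--Schwarz inequality give
\begin{align*}
\Pl_{v_0}(A)-\tfrac12&\le\Pb(V\in A,\ \tau=\infty)\le\Pb(\wh Y\in A)\\
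&\le(\Eb Z^{-1})^{1/2}\big(\Eb Z\mathbf 1_{\{\wh Y\in A\}}\big)^{1/2}\le e^{K_\rho/2}\,\Pl_{v_1}(A)^{1/2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Zero--one law]\label{l:01}
If $\mu_0\in\Pscr(H^1)$ and $A$ is asymptotic, then $\Pl_{\mu_0}(A)\in\{0,1\}$.
\end{lemma}

\begin{proof}
The sets $A_n=\{X:X((\cdot-n)^+)\in A\}$ are asymptotic, and $X\in A$ if and only if $X(n+\cdot)\in A_n$. By the Markov property and martingale convergence,
\begin{equation}\label{e:levy}
\Pl_{X(n)}(A_n)=\Pl_{\mu_0}\big(A\mid X(s),\,s\le n\big)\longrightarrow\mathbf 1_A\qquad\Pl_{\mu_0}\text{-almost surely}.
\end{equation}
Suppose that $q=\Pl_{\mu_0}(A)\in(0,1)$. By Lemma~\ref{l:moments}(i), Markov's inequality and dominated convergence, we can fix $\rho$ so large that
\[
\limsup_{n\to\infty}\Pl_{\mu_0}\big(\Ec(X(n))>\rho\big)\le C/\rho<\min(q,1-q).
\]
Let $0<\varepsilon<1/2$. By \eqref{e:levy}, the events $\{\Pl_{X(n)}(A_n)>1-\varepsilon\}$ and $\{\Pl_{X(n)}(A_n)<\varepsilon\}$ have probabilities tending to $q$ and $1-q$. For large $n$, both therefore meet $\{\Ec(X(n))\le\rho\}$. This gives $v_0,v_1\in\{\Ec\le\rho\}$ with $\Pl_{v_0}(A_n)>1-\varepsilon$ and $\Pl_{v_1}(A_n)<\varepsilon$. By Lemma~\ref{l:compare}, $1-\varepsilon\le\frac12+C_\rho\sqrt\varepsilon$, which is false for small $\varepsilon$.
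\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mix}]
By Lemma~\ref{l:moments}(ii), the measures $t^{-1}\int_0^tP_s(0,\cdot)\,ds$, $t\ge1$, are tight on $H^1$. Since $P_t$ is Feller, the Krylov--Bogoliubov theorem provides an invariant measure.

Let $\mu$ be any invariant measure, $v_0\in H^1$, and $\varphi$ a bounded Lipschitz function on $H^1$. Suppose that $t_j\to\infty$ and $P_{t_j}\varphi(v_0)\to\ell$. It suffices to show that $\ell=\int\varphi\,d\mu$, since this gives $P_t(v_0,\cdot)\to\mu$ and hence also the uniqueness of $\mu$.

Put $\mu_0=\frac12(\delta_{v_0}+\mu)$. By the Banach--Saks theorem, every bounded sequence in a Hilbert space has a subsequence whose Ces\`aro means converge in norm. After passing to a subsequence of $(t_j)$, we may thus assume that
\[
F_n(X)=\frac1n\sum_{j=1}^n\varphi(X(t_j))
\]
converges in $L^2(\Pl_{\mu_0})$, and so almost surely along some sequence $n_k$. Define $F=\limsup_kF_{n_k}$ on all paths. Since $\varphi$ is Lipschitz, every set $\{F>a\}$ is asymptotic. By Lemma~\ref{l:01}, $F$ equals a constant $c$ almost surely under $\Pl_{\mu_0}$, and therefore under both $\Pl_{v_0}$ and $\Pl_\mu$. Dominated convergence now gives
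\[
\ell=\lim_k\int F_{n_k}\,d\Pl_{v_0}=c=\lim_k\int F_{n_k}\,d\Pl_\mu=\int\varphi\,d\mu.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $N$ as in \eqref{e:N}. The measure $\Uc_t^*P_t^\alpha(v_0,\cdot)$ is the law of $u^\alpha(t)$. By Theorem~\ref{t:avg}, it converges weakly in $\Pscr(H^1)$ to $P_t(v_0,\cdot)$ as $\alpha\to\infty$. By Theorem~\ref{t:mix}, $P_t(v_0,\cdot)$ converges as $t\to\infty$ to the unique invariant measure of \eqref{e:limit}.
\end{proof}

\appendix

\section{Auxiliary lemmas}

Inequality \eqref{e:B} below is the usual anisotropic estimate for the PE; compare \cite{CT,HiK}.

\begin{lemma}\label{l:bilinear}
For $f,g\in H^2$ and $\theta\in\Rb$,
\begin{gather}
\|B_\theta(f,g)\|\le C\|f\|_{3/2}\|g\|_{3/2},\label{e:B}\\
\|\Bc(f,g)\|\le C\|\ol f\|_1\|g\|_{3/2},\qquad\langle\Bc(f,g),g\rangle=0,\qquad\langle\Bc(f,f),\Delta\ol f\rangle=0,\label{e:Bc}\\
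|\langle\Bc(f,g),\Delta g\rangle|\le\frac\nu4\|g\|_2^2+C\|\ol f\|_1^8\|g\|^2.\label{e:Bc2}
\end{gather}
\end{lemma}

\begin{proof}
In \eqref{e:B} we may take $\theta=0$, as $R_\theta$ is an isometry. We have $\|f\cdot\nabla_hg\|\le\|f\|_{L^6}\|\nabla_hg\|_{L^3}\le C\|f\|_1\|g\|_{3/2}$. The embedding $H^{1/2}(\Tb^2)\subset L^4(\Tb^2)$ on horizontal slices gives
\begin{align*}
\|w(f)\partial_zg\|&\le\|w(f)\|_{L^\infty_zL^4_{xy}}\|\partial_zg\|_{L^2_zL^4_{xy}}\\
&\le\|\nabla_h\cdot f\|_{L^2_zL^4_{xy}}\|\partial_zg\|_{L^2_zL^4_{xy}}\le C\|f\|_{3/2}\|g\|_{3/2}.
\end{align*}
Likewise, $H^{3/2}(\Tb^2)\subset W^{1,4}(\Tb^2)\subset L^\infty(\Tb^2)$ gives
\[
\|\Bc(f,g)\|\le\|\ol f\|_{L^4}\|\nabla_hg\|_{L^2_zL^4_{xy}}+\|\ol f\|_1\|\wt g\|_{L^2_zL^\infty_{xy}}\le C\|\ol f\|_1\|g\|_{3/2}.
\]
The first identity in \eqref{e:Bc} holds because $\nabla_h\cdot\ol f=0$, while $(\nabla_h^\perp\cdot\ol f)J\wt g$ is baroclinic and pointwise orthogonal to $\wt g$. The second is $\langle\ol f\cdot\nabla_h\omega,\omega\rangle=0$ for $\omega=\nabla_h^\perp\cdot\ol f$. Finally, \eqref{e:Bc2} follows from \eqref{e:Bc}, the bound $\|g\|_{3/2}\le\|g\|^{1/4}\|g\|_2^{3/4}$ and Young's inequality.
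\end{proof}

In the next lemma, and where it is applied, the spaces are complexified.

\begin{lemma}[Riemann--Lebesgue]\label{l:RL}
The operator $\Kc f(t)=\int_0^te^{\nu(t-s)\Delta}f(s)\,ds$ is bounded from $L^2(0,T;H)$ to $X_T$, uniformly in $T$. For each $f\in L^2(0,T;H)$, $\Kc(e^{\mi\lambda\cdot}f)\to0$ in $X_T$ as $\lambda\to\pm\infty$.
\end{lemma}

\begin{proof}
Boundedness is the $H^1$ energy estimate for the heat equation. By linearity and density, it then suffices to treat $f(s)=\phi(s)\psi$, where $\phi\in C^1([0,T])$ and $-\Delta\psi=\kappa\psi$. In this case
\[
\Kc(e^{\mi\lambda\cdot}f)(t)=\psi\int_0^te^{\mi\lambda s}e^{-\nu\kappa(t-s)}\phi(s)\,ds.
\]
Integration by parts shows that the integral is $O(1/|\lambda|)$, uniformly in $t\le T$.
\end{proof}

\section{Bounds on the solutions}

\begin{lemma}[Pathwise solvability]\label{l:wp}
Let $N\ge0$, $v_0\in H^1$, $g\in C([0,T];H)$, and $M\in C([0,T];H^2)$ with $M(0)=0$. The equation
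\[
dY+\Bc(Y,Y)\,dt=\nu\Delta Y\,dt+\nu N^2\bP_N(g-Y)\,dt+dM,\qquad Y(0)=v_0,
\]
has a unique solution $Y\in X_T$, which depends continuously on $(v_0,g,M)$. For $N=0$ we denote it by $\Phi(v_0,M)$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $N$, $T$ and bounds for the norms of the data. The equation is equivalent to
\[
Y=e^{\nu t\Delta}v_0+M+\Kc\big(\nu\Delta M+\nu N^2\bP_N(g-Y)-\Bc(Y,Y)\big).
\]
By \eqref{e:Bc} and \eqref{e:XT}, $\|\Bc(Y,Y')\|_{L^2(0,t;H)}\le Ct^{1/4}\|Y\|_{X_t}\|Y'\|_{X_t}$. The contraction principle thus gives local existence, uniqueness and continuous dependence, on a time interval determined by the norms of the data. It remains to bound $\|Y\|_1$ a priori.

Test the equation for $\zeta=Y-M$ with $-\Delta\ol\zeta$. We have $\langle\ol\zeta\cdot\nabla_h\ol\zeta,\Delta\ol\zeta\rangle=0$ and
\[
\|\bY\cdot\nabla_h\bY-\ol\zeta\cdot\nabla_h\ol\zeta\|\le C\|M\|_2\big(\|\ol\zeta\|_1+\|M\|_2\big).
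\]
Hence $\frac d{dt}\|\ol\zeta\|_1^2\le C(1+\|\ol\zeta\|_1^2)$, and $\|\bY\|_1$ is bounded. Now \eqref{e:Bc} gives $\|\Bc(Y,Y)\|\le C(1+\|\zeta\|_1^{1/2}\|\zeta\|_2^{1/2})$. Testing with $-\Delta\zeta$ yields $\frac d{dt}\|\zeta\|_1^2\le C(1+\|\zeta\|_1^2)$, so $\|Y\|_1$ is bounded.
\end{proof}

Recall that $\Ec(f)=\|f\|^2+\|\ol f\|_1^2$, and that $b>0$ satisfies $b\ge2\|\sigma\|^2_{L_2(\Hf,H^1)}\ge\Eb\,\Ec(M(1))$.

\begin{lemma}[Estimates on the limit resonant system]\label{l:moments}
The solution of \eqref{e:V} with $v_0\in H^1$ satisfies the following.
\begin{itemize}
\item[(i)] $\Eb\,\Ec(V(t))^n\le e^{-\nu t}\Ec(v_0)^n+C_n$ for all $t\ge0$ and all integers $n\ge1$.
\item[(ii)] $\Eb\int_0^t\|V\|_2^2\,ds\le C_{v_0}(1+t)$ for all $t\ge0$.
\item[(iii)] With probability at least $1/2$,
\[
\nu\int_0^t\|\bV\|_2^2\,ds\le\Ec(v_0)+b(t+2/\nu)\quad\text{for all }t\ge0.
\]
\end{itemize}
\end{lemma}

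\begin{proof}
Write $\Ec=\Ec(V)$ and $\Dc=\|V\|_1^2+\|\bV\|_2^2\ge\Ec$. It\^o's formula and the two identities in \eqref{e:Bc} give
\begin{equation}\label{e:ito}
d\Ec+2\nu\Dc\,dt\le b\,dt+dm,\qquad d[m]\le4b\,\Ec\,dt,
\end{equation}
where the continuous local martingale $m$, with $m(0)=0$, is the martingale part of $\Ec$. Hence the drift of $\Ec^n$ is at most $-2n\nu\Ec^n+C_n\Ec^{n-1}\le-\nu\Ec^n+C_n$. Localization and Fatou's lemma give (i).

By \eqref{e:Bc2}, the drift of $\|V\|_1^2$ is at most $-\nu\|V\|_2^2+C\Ec^5+C$. So (ii) follows from (i) in the same way.

For (iii), let $\gamma=\nu/(2b)$. The process $\exp(\gamma m-\frac{\gamma^2}2[m])$ is a positive supermartingale starting from $1$. With probability at least $1-e^{-1}>1/2$, it never exceeds $e$. On that event, for all $t$,
\[
m(t)\le\frac1\gamma+\frac\gamma2[m](t)\le\frac{2b}\nu+\nu\int_0^t\Dc\,ds .
\]
Inserting this into the integrated form of \eqref{e:ito} proves (iii).
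\end{proof}

\end{document}
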